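\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The bad primes of $S_n$-invariant subspace arrangements}
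\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For a partition $\lambda$ of $n$, let $X_\lambda$ be the arrangement of subspaces of $\CC^n$ on which the coordinates coincide in groups of sizes $\lambda_1,\lambda_2,\dots$. It has a natural flat model over $\ZZ$. We determine, for every $\lambda$ and every prime $p$, whether the reduction of this model modulo $p$ is Cohen--Macaulay. This answers a question of Brookner, Corwin, Etingof and Sam about small characteristics. For the main family $\lambda=(m^r,1^s)$, $0<s<m$, the reduction is Cohen--Macaulay exactly when the numbers $im+j$, $0\le i<r$, $0\le j\le s$, are distinct modulo $p$. The proof compares the coordinate ring with a module of twisted quasi-invariants, which is an induced module over a rational Cherednik algebra and is Cohen--Macaulay for that reason. Its fiber at the origin is given by a product formula, and the factors are the source of the bad primes.
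\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$. Each division of $\{1,\dots,n\}$ into blocks of sizes $\lambda_1,\dots,\lambda_\ell$ determines an $\ell$-dimensional subspace of $\CC^n$, on which the coordinates within each block are equal. Denote the union of these subspaces by $X_\lambda$. Let $I_\lambda$ be the ideal of polynomials with integer coefficients that vanish on $X_\lambda$, and put
\[
\mathcal X_\lambda=\Spec \ZZ[x_1,\dots,x_n]/I_\lambda .
\]
This scheme is flat over $\ZZ$. Let $\kk$ be an algebraically closed field of characteristic $p\ge 0$. We call $p$ \emph{good} for $\lambda$ if $\mathcal X_\lambda\otimes\kk$ is Cohen--Macaulay (CM), and \emph{bad} otherwise. This paper is about the following question.

\begin{question}\label{q}
For which pairs $(\lambda,p)$ is $p$ good for $\lambda$?
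\end{question}

For $p=0$ this is the first question of Brookner, Corwin, Etingof and Sam \cite{BCES}. The partitions $(m^r,1^s)$ had been treated by Etingof, Gorsky and Losev \cite{EGL}. Most partitions with three or more distinct parts are excluded in \cite{BCES}, and a full list was conjectured by Etingof and Rains \cite{ER}.

The authors of \cite{BCES} also observe that the answer depends on $p$, and ask what goes wrong when $p$ is small. One motivation is the use of these arrangements in the modular representation theory of Cherednik algebras \cite{DS}. The proof in \cite{EGL} does not help here. It depends on the absence of modules with small support, whereas in characteristic $p$ there are always finite dimensional modules. The closest earlier result is due to McDaniel and Watanabe \cite{MW}, following a conjecture of Yanagawa \cite{Y}: the reduced arrangement of type $(m,1^s)$, $m\ge s+2$, is CM if $p>s$ and is not CM if $p=s$.

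\bigskip

We answer Question \ref{q} completely. As usual, $0$ divides no nonzero integer.

\begin{theorem}\label{main}
The characteristic $p\ge0$ is good for $\lambda$ if and only if one of the following holds.
\begin{enumerate}[\rm 1.]
\item $\lambda=(m^r,1^s)$ with $r\ge1$ and $0\le s<m$, the product
\[
\prod_{i=1-r}^{r-1}\ \prod_{j=1}^{s}\,(im+j)
\]
is not divisible by $p$, and $p\nmid m$ if $r\ge2$ (Propositions \ref{equal} and \ref{two}, Theorem \ref{mrs}).

\item $\lambda=(2^r,1^s)$ with $r\ge 1$ and $s\ge2$, and either $r=1$ or $p\nmid(n-2)!$ (Theorem \ref{m2}).

\item $\lambda=(4,2^s)$ with $s\ge2$, and $p\ne2$ (Proposition \ref{42}).

\item $\lambda=(a,b)$ with $a>b\ge2$, and $p\nmid(a-b)a'b'$, where $e'=e$ for odd $e$ and $e'=e/2$ for even $e$ (Proposition \ref{two}).
\end{enumerate}
\end{theorem}

For $s\ge1$, the condition in case 1 says that the numbers $im+j$ with $0\le i<r$ and $0\le j\le s$ are distinct modulo $p$. Thus every prime $p<r(s+1)$ is bad, and above this bound the answer depends only on $m$ modulo $p$. For example, the bad primes for $(m,m,1)$ are the divisors of $m^3-m$.

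We find several different reasons for failure. When $p\mid im+j$ with $i\ge0$, a certain $p$-th power is regular in codimension one but is not regular. When $p\mid im+j$ with $i<0$, a module that ought to be cyclic acquires extra generators of type $(n-j,j)$. In case 2 with $n=p+2$, certain Pfaffian equations acquire Koszul syzygies.

The case $p=0$ of Theorem \ref{main} settles the conjecture of \cite{ER}, with a correction: the arrangement $X_{(2m,m,m)}$ is not CM for $m\ge3$, contrary to a statement there (see Remark \ref{ERrem}).

The scheme $\mathcal X_\lambda\otimes\kk$ can be nonreduced. Theorem \ref{main} also decides the CM property of the underlying reduced variety whenever $p$ is good for every pair of parts of $\lambda$ (Proposition \ref{reduced}). This includes all $(m^r,1^s)$ with $p\nmid m$ or $r=1$. We do not determine the CM property of the reduced variety in the other cases, and we do not study $X_\lambda/S_n$.

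The main tool is introduced in \S\ref{sec:twisted}. It is a module $\F$ of functions that satisfy the quasi-invariance condition of Sergeev and Veselov \cite{SV} after multiplication by an exponential. The exponential separates the eigenvalues of the Dunkl operators in every characteristic. As a result, the induction theorem of Bezrukavnikov and Etingof \cite{BE} describes $\F$ over $\ZZ_{(p)}$ and shows that it is CM. It remains to decide whether $\F$ is cyclic at the origin, which is a calculation in a permutation representation (\S\ref{sec:mrs}). No computer calculations are used.

\section{Preliminaries and known results}

\subsection{Conventions}
Put $A=\ZZ_{(p)}$, so that $A=\QQ$ when $p=0$. Let $R=R_\lambda$ be the coordinate ring of $\mathcal X_\lambda\otimes A$, and let $\m=(p,x_1,\dots,x_n)$. Subscripts $\QQ,\CC,\kk$ denote extension of scalars. Since $R$ is graded and flat over $A$, the characteristic $p$ is good if and only if $R$ is CM, and this is equivalent to $R_\m$ being CM. In particular, if $p$ is good then so is $0$.

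On each component we use the values $y_1,\dots,y_\ell$ on the blocks as coordinates. Then $R\subset\widetilde R:=\bigoplus A[y_1,\dots,y_\ell]$, with one summand for each component. A \emph{wall} is a hyperplane $y_a=y_b$ in a component. At a general point of a wall the coordinates form $\ell-1$ \emph{clusters} of equal values, and on each component through this point exactly one cluster splits in two.

The components stay distinct modulo $p$ and meet only in walls. So $R_\kk$ is generically reduced, and Serre's condition $S_2$ gives the following.

\begin{lemma}\label{S2}
Let $p$ be good for $\lambda$. An element of $\widetilde R$ (or $\widetilde R_\m$) that is regular on $X_\lambda$ at a general point of every wall belongs to $R$ (or $R_\m$). Moreover, $R_\kk$ is reduced, and the same criterion holds for $R_\kk\subset \widetilde R_\kk$.
\end{lemma}

The next lemma is \cite[Proposition 3.1]{BCES}, whose proof works over $A$.

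\begin{lemma}\label{remove}
Suppose that $l$ is not a sum of two or more parts of $\lambda$. If $p$ is good for $\lambda\cup l$, then it is good for $\lambda$.
\end{lemma}

Indeed, the components of $\mathcal X_{\lambda\cup l}$ through the point $(0^n,1^l)$ form a copy of $\mathcal X_\lambda\times\mathbb A^1$. We will also use the negative part of \cite[Proposition 3.11]{EGL}.

\begin{theorem}\label{EGL}
If $s\ge m\ge3$ and $r\ge1$, then $X_{(m^r,1^s)}$ is not CM.
\end{theorem}

\subsection{A CM overring}
For each distinct part $e$ of $\lambda$, let $g_e(t)$ be a generic monic polynomial whose degree is the multiplicity of $e$. Let $B$ be the polynomial ring over $A$ in the coefficients of all the $g_e$. For $J\subset\{1,\dots,n\}$ and $j\ge 0$ put
\[
f_J=\prod_{i\in J}(t-x_i),\qquad f=f_{\{1,\dots,n\}},\qquad G_j=\prod_e g_e^{\min(e,j)}.
\]

\begin{definition}
The ring $C=C_\lambda$ is the quotient of $B[x]$ by the relations saying that $f_J$ divides $G_{|J|}$ for every $J$.
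\end{definition}

These relations hold on each component if we set $g_e=\prod_{\lambda_a=e}(t-y_a)$. So we have a graded homomorphism $C\to\widetilde R$. The ring $C$ is a symmetrized form of the equivariant cohomology of a Springer fiber \cite{GM,AH}, and the next result is essentially known. We include the argument, which is that of \cite{T,GP}.

\begin{proposition}\label{C}
The ring $C$ is a free $B$-module of finite rank, and the maps $C\to\widetilde R$ and $C_\kk\to\widetilde R_\kk$ are injective.
\end{proposition}

\begin{proof}
Put $\nu_\lambda=n!/\prod\lambda_a!$ and $d_j=\sum_a\min(\lambda_a,j)-j$. Let $h_d$ be the complete symmetric polynomials. Then $C/B_+C$ is a quotient of
\[
E_\lambda=A[x]/(h_d(x_J): d>d_{|J|}).
\]
We show by induction on $n$ that $E_\lambda$ is spanned by $\nu_\lambda$ elements. We have $x_n^\ell=0$ and $\nu_\lambda=\sum_i\nu_{\lambda(i)}$, where $\lambda(i)$ is obtained by lowering $\lambda_i$ by one. So it suffices to see that the relations of $E_{\lambda(i)}$ annihilate $x_n^{i-1}E_\lambda/x_n^iE_\lambda$. The only new relations are $h_{d_j}(x_J)$ with $n\notin J$ and $j=|J|\ge\lambda_i$. For such $j$ we have $d_{j+1}\le d_j+i-2$, so
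\[
0=h_{d_j+i-1}(x_J,x_n)\equiv x_n^{i-1}h_{d_j}(x_J)\pmod{x_n^i},
\]
as required. Hence $C$ has $\nu_\lambda$ generators over $B$.

Over a general point of $\Spec B_\kk$, the components contribute $\nu_\lambda$ distinct points of $\kk^n$. So the images of the generators in $\widetilde R_\kk$ are independent over $B_\kk$. The same holds over $\CC$, and the proposition follows.
\end{proof}

Thus $R\subset C\subset\widetilde R$, and $C$ is CM.

\subsection{The first cases}
Let $p\nmid m$ and $c=1/m$. Following Dunkl \cite{D}, define $\phi_d,\psi_{d,i}\in A[x_1,\dots,x_N]$ by
\begin{equation}\label{psi}
\sum_d\phi_d\tau^d=\prod_{j=1}^N(1-x_j\tau)^{c},\qquad
\sum_d\psi_{d,i}\tau^d=\frac1{1-x_i\tau}\prod_{j=1}^N(1-x_j\tau)^{c}.
\end{equation}

\begin{proposition}\label{equal}
Let $\lambda=(m^r)$ and $N=mr$. If $p\nmid m$ or $r=1$, then $R=C$, so $p$ is good. If $p\nmid m$, the ideal of $R$ is generated by the $\psi_{r,i}$ and the $\phi_d$ with $d>r$.
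\end{proposition}

\begin{proof}
The case $r=1$ is clear. In general, the relations of $C$ follow from $f=g^m$ and $g(x_i)=0$. If $p\nmid m$, the first says that $g=\sum_{d\le r}\phi_dt^{r-d}$ and that $\phi_d=0$ for $d>r$. The second then says that $\psi_{r,i}=0$.
\end{proof}

\begin{proposition}\label{two}
Let $\lambda=(a,b)$ with $a\ge b\ge2$. If $a=b$, then $p$ is good if and only if $p\nmid a$. If $a>b$, then $p$ is good if and only if $p\nmid(a-b)a'b'$.
\end{proposition}

\begin{proof}
The scheme $\mathcal X_\lambda\otimes\kk$ is the product of a line and a generically reduced curve. So it is CM if and only if it is reduced. By Proposition \ref{C}, this means that $C/R$ is torsion-free over $A$. Write $y,z$ for the two block values. The relations of $C$ in degrees at most $2$ are generated by
\[
ay+bz=e_1(x),\qquad (x_i-y)(x_i-z)=0,\qquad \tbinom a2y^2+abyz+\tbinom b2z^2=e_2(x).
\]
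If $a=b$, the degree $1$ part of $C/R$ is $A/aA$. Together with Proposition \ref{equal}, this proves the first statement.

Let $a>b$ and $p\nmid a-b$. The first relation and the identity $(x_i-x_j)(y+z)=x_i^2-x_j^2$ show that $(x_i-x_j)C\subset R$. After removing translations by setting $x_1=0$, we can therefore identify $C/R$ with the positive degree part of $C/(x)$. Its degree $1$ part is free. Its degree $2$ part is spanned by $y^2,z^2$, with relations $ay^2$, $bz^2$ and $\binom a2y^2+\binom b2z^2$. This is a torsion module, and it vanishes if and only if $p\nmid a'b'$. In that case all higher degrees vanish too.

Now let $p\mid a-b$. Consider the linear functional on quadratic forms over $\kk$ that sends $yx_1,zx_2$ to $1$, sends $yx_2,zx_1$ to $-1$, and kills all other monomials. It kills the relations and the forms in $x$, but not $(x_1-x_3)y$. This element lies in $R_\QQ$ by the previous paragraph, so $C/R$ has torsion.
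\end{proof}

The next argument is that of \cite[\S5]{ER}.

\begin{proposition}\label{42}
For $\lambda=(4,2^s)$, $s\ge1$, the only bad characteristic is $2$.
\end{proposition}

\begin{proof}
The prime $2$ is bad by Proposition \ref{two} and Lemma \ref{remove}. Let $p\ne2$ and $R=R_{(2^{s+2})}$, which is CM. Then $R_\lambda=R/J$, where $J$ consists of the functions vanishing on all walls. Transversally to a wall, $X_{(2^{s+2})}$ is the union of the three coordinate axes in $\CC^3$. So Lemma \ref{S2} gives $J=\prod_{a<b}(y_a-y_b)\cdot\widetilde R$. This is a maximal CM module over $R$. Since $\dim R/J=\dim R-1$, the ring $R/J$ is CM.
\end{proof}

\section{The non-CMness theorems in characteristic zero}

In this section we work over $\CC$.

\begin{lemma}\label{conductor}
If $\Phi\in\CC[x]$ vanishes on a wall and $F\in C_\CC$, then $\Phi F$ is regular on $X_\lambda$ at a general point of that wall.
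\end{lemma}

\begin{proof}
We may take $\Phi=x_i-x_j$, with $i,j$ in the same cluster $K$. Consider the components through the point on which $\Phi\ne0$. On each of them $K$ splits into blocks of sizes $a,b$ determined by $\lambda$ and the wall, with values $\{y,z\}=\{x_i,x_j\}$. If $a=b$, then $F$ is symmetric in $y,z$. If $a\ne b$, then $y,z$ are given by fixed linear forms, since $y+z=x_i+x_j$ and $ay+bz=\sum_{l\in K}x_l$. In both cases $F$ agrees with a single polynomial on all these components.
\end{proof}

Write $\Delta_J$ for the Vandermonde determinant in the variables $x_i$, $i\in J$.

\begin{proposition}\label{three}
If $\lambda$ has at least three distinct parts, then $X_\lambda$ is not CM.
\end{proposition}

\begin{proof}
Let $m=\lambda_\ell$. Choose disjoint sets $J_1,\dots,J_m$ of size $\ell$, and let $T$ be the set of remaining indices. The polynomial $\Phi=\prod_b\Delta_{J_b}$ vanishes on all walls. Let $F=\sum_{\lambda_a>m}y_a\in C_\CC$.

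If $X_\lambda$ is CM, then $\Phi F$ is a polynomial by Lemmas \ref{S2} and \ref{conductor}. Antisymmetrizing in each $J_b$, we get $\Phi F=\Phi L$, where $L$ is a linear form symmetric in each $J_b$. So $F=L$ on every component for which each $J_b$ meets all the blocks. On these components
\[
L=\alpha\sum_ay_a+\sum_{i\in T}\alpha_ix_i,
\]
and $T$ is divided in an arbitrary way into blocks of sizes $\lambda_a-m$. The coefficient of $y_\ell$ gives $\alpha=0$. Hence the $\alpha_i$ sum to $1$ over each nonempty block in $T$. There are at least two such blocks, and exchanging elements between them shows that all $\alpha_i$ are equal. This is impossible, since the blocks do not all have the same size.
\end{proof}

\begin{proposition}\label{aab}
Let $\lambda$ have parts $a,a,b$, where $a,b\ge2$, $a\ne b$ and $(a,b)\ne(2,4)$. Then $X_\lambda$ is not CM.
\end{proposition}

\begin{proof}
Denote the block values by $y_1,y_2,z$. The polynomial
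\[
\Phi=\prod_{i=1}^{a+1}(x_{2i-1}-x_{2i})
\]
vanishes on the walls $y_i=z$. Put $F=z$ if $b\ne2a$, and $F=(y_1-y_2)^2$ if $b=2a$. In both cases $F$ is regular along the walls $y_1=y_2$. In the first case it is locally a coordinate. In the second it is locally a multiple of $\sum(x_i-x_j)^2$, summed over the pairs that lie in a common cluster.

Suppose that $X_\lambda$ is CM. Then $\Phi F$ is a polynomial. Let $T$ be the set of the last $b-2$ indices. Averaging as before, we get a form $L$ that is invariant under $(S_2\wr S_{a+1})\times S_{b-2}$ and equals $F$ on every component where $\Phi\ne0$. Put
\[
u=\sum_{i\in T}x_i,\qquad v=\sum_{i\in T}x_i^2,\qquad w=\sum_{i=1}^{a+1}x_{2i-1}x_{2i}.
\]
For $1\le k\le\min(a,b-1)$ there is a component on which one of the $a+1$ pairs has values $(z,y_2)$, $k$ pairs have values $(z,y_1)$, and the other $a-k$ have values $(y_1,y_2)$. When $k$ increases by one, $u,v,w$ increase by
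\[
y_2-z,\qquad y_2^2-z^2,\qquad -y_1(y_2-z),
\]
while $L=F$ stays the same.

If $b\ne2a$, then $L$ is a combination of $e_1$ and $u$. Either $b=2$ and $u=0$, or comparing $k=1,2$ shows that $u$ does not occur. So $z$ is proportional to $e_1$, which is false.

If $b=2a$, then $a\ge3$, and $L$ is a combination of $e_1^2,e_2,u^2,e_1u,v,w$. Comparing $k=1,2,3$ shows that $u^2$ does not occur. The forms $e_1=a(y_1+y_2+2z)$, $y_2+z$ and $y_1$ are independent, so $e_1u,v,w$ do not occur either. Thus $(y_1-y_2)^2$ is a combination of $e_1^2$ and $e_2$. But these two forms are independent on the wall $y_1=y_2$, a contradiction.
\end{proof}

\begin{corollary}\label{list}
If some characteristic is good for $\lambda$, then $\lambda$ has one of the four shapes in Theorem \ref{main}.
\end{corollary}

\begin{proof}
The variety $X_\lambda$ is CM. By Proposition \ref{three} and Theorem \ref{EGL}, it remains to consider $\lambda=(a^r,b^s)$ with $a>b\ge2$, $r,s\ge1$ and $r+s\ge3$. If $r\ge2$, we use Lemma \ref{remove} to remove all but one part $b$, and then all but two parts $a$. The result contradicts Proposition \ref{aab}. If $r=1$, we reduce in the same way to $(a,b,b)$, and conclude that $(a,b)=(4,2)$.
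\end{proof}

\begin{remark}\label{ERrem}
Theorem 5.1 of \cite{ER} (arXiv version) states that $X_{(2m,m^s)}$ is CM for all $m$. Its proof uses Lemma 5.2 there, according to which the ideal of the walls of $X_{(m^r)}$ is an ideal of the normalization. This holds for $m\le2$ but fails for $m=3$. Indeed, modulo translations $X_{(3,3)}$ consists of ten lines, so the lemma would require ten independent linear forms on a space of dimension five.
\end{remark}

\section{The module of twisted quasi-invariants}\label{sec:twisted}

In this section $\lambda=(m^r,1^s)$ with $m\ge2$ and $r,s\ge1$, and we assume that $p\nmid m$ or $r=1$. Put $N=mr$ and $c=1/m$. We write $y_1,\dots,y_r$ for the values on the blocks of size $m$ and $z_1,\dots,z_s$ for the others. Put $g=\prod(t-y_a)$ and $h=\prod(t-z_b)$. An index is \emph{light} on a component if it forms a block of size $1$.

\subsection{The quasi-invariance condition}
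Let $\bar C=C_{(m+1,m^{r-1},1^{s-1})}$, and call its generic polynomials $t-u,\bar g,\bar h$. Define an $A[x]$-algebra homomorphism $\rho\colon C\to\bar C$ and an $A[x]$-linear derivation $D\colon C\to\bar C$ along $\rho$ by
\[
\rho g=(t-u)\bar g,\qquad\rho h=(t-u)\bar h,\qquad Dg=-\bar g,\qquad Dh=m\bar h.
\]
Both are well defined. Indeed, for $j\ge1$ the polynomial $\rho G_j$ is divisible by $\bar G_j$, and $DG_j=\max(m-j,0)\bar G_j$. The map $\rho$ is restriction to the walls $y_a=z_b$. For functions of $y$ and $z$ alone, $DF=0$ is the quasi-invariance condition of \cite{SV}.

\begin{lemma}\label{local}
Let $\zeta$ be a general point of a wall, viewed as a point of $\Spec C_\kk$. If the wall is not of the form $y_a=z_b$, then every formal function at $\zeta$ is a power series in $x$. If the wall is $y_a=z_b$, then a formal function $F$ is a power series in $x$ if and only if $DF=0$.
\end{lemma}

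\begin{proof}
By Hensel's lemma, $g$ and $h$ factor according to the clusters $K$, and $f_K=g_K^mh_K$. Suppose that $g_K=1$ or $h_K=1$. Then the coefficients of $g_K$ and $h_K$ are polynomials in $x$. This is clear unless $\deg g_K=2$, in which case $p\nmid m$ and we can take an $m$-th root.

It remains to consider a cluster with $g_K=t-y$ and $h_K=t-z$, say $K=\{1,\dots,m+1\}$. Put $u_i=x_i-y$ for $i\in K$. Then $u_iu_j=0$ for $i\ne j$, and $z=y+\sum u_i$. For distinct $i,j,l\in K$ we have $u_i^2=(x_i-x_j)(x_i-x_l)$, and $y=x_j$ wherever $u_i\ne0$. So the ideal $(u_1,\dots,u_{m+1})^2$ consists of series in $x$. Since also $u_i-u_j=x_i-x_j$ and $y=x_1-u_1$, every $F$ is the sum of a series in $x$ and a term $u_1F_1$, where $F_1$ is a function on the wall. Finally, $DF=-F_1$.
\end{proof}

Put $q=c(z_1+\dots+z_s)\in C_\QQ$. Then $Dq=-1$, so $D(Fe^q)=0$ is equivalent to $DF=\rho F$. The last condition makes sense over $A$.

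\begin{definition}
The module of \emph{twisted quasi-invariants} is the $R$-module
\[
\F=\{F\in C: DF=\rho F\}.
\]
For $m=2$, let $\F^-\subset\F$ consist of the elements that vanish on all walls $z_b=z_{b'}$.
\end{definition}

These modules are filtered by degree, but are not graded. A similar twist of ordinary quasi-invariants, by monomials, appears in \cite{BEF}.

\subsection{Induction}
We normalize the Dunkl operators so that they have integer coefficients:
\[
T_i=m\partial_i-\sum_{j\ne i}\frac{1}{x_i-x_j}(1-s_{ij}).
\]
Let $H$ be the rational Cherednik algebra generated by the $x_i$, the $T_i$ and $S_n$. If $E$ is the degree operator, then
\begin{equation}\label{euler}
\sum_ix_iT_i=mE-\Theta,\qquad\text{where }\ \Theta=\sum_{i<j}(1-s_{ij}).
\end{equation}
The $T_i$ preserve the ideal of $X_\lambda$, as observed by Feigin \cite{F}. Indeed, if $F$ is in the ideal, then on each component $T_iF$ is a multiple of $\sum_j\partial_jF$, summed over the block of $i$, and this derivative vanishes. So $H$ acts on $R_\QQ$ and on its total ring of fractions.

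Fix $S=\{N+1,\dots,n\}$, and let $\eps^S\in\{0,1\}^n$ be its indicator vector. Write $i\nsim j$ if exactly one of $i,j$ lies in $S$. Let $H'$ be the Cherednik algebra of $S_N\times S_s$, with generators $x_i',T_i'$. We use the following form of \cite[Theorem 3.2 and Corollary 3.3]{BE}.

\begin{theorem}[Bezrukavnikov--Etingof]\label{BE}
In characteristic zero, let $M$ be an $H'$-module on which the $T'_i$ are locally nilpotent. Then $\Ind M:=\Ind_{S_N\times S_s}^{S_n}M$ is an $H$-module, where for $v\in M$
\begin{equation}\label{ind}
T_iv=(T_i'+\eps^S_i)v,\qquad x_iv=x_i'v+\sum_{j\nsim i}s_{ij}(T_i-T_j)^{-1}v .
\end{equation}
Conversely, suppose that an $H$-module is a sum of generalized eigenspaces of $(T_1,\dots,T_n)$, with eigenvalues in the orbit of $\eps^S$. Then it equals $\Ind M$, where $M$ is the generalized eigenspace for $\eps^S$.
\end{theorem}

To see the normalization, note that once the $T_i-T_j$ are inverted, $x_i$ can be written as $-m\,\partial/\partial T_i+\sum_{j\ne i}s_{ij}(T_i-T_j)^{-1}$. The operator $x'_i$ is obtained by dropping the terms with $j\nsim i$.

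In \eqref{ind}, $T_i-T_j$ is $\pm1$ plus a locally nilpotent operator. So the construction also applies to $A$-lattices stable under the generators of $H'$. If $M$ is graded, then $\Ind M$ is filtered by degree, and $\gr\Ind M$ is the direct sum of the translates of $M$, with their usual $A[x]$-module structures.

\subsection{The structure of $\F$}
Let $Y_S$ be the union of the components whose set of light indices is $S$. Its coordinate ring is
\[
M=R_{(m^r)}\otimes A[x_b: b\in S]=A[x]/I.
\]
It is CM by Proposition \ref{equal}, and it is stable under the generators of $H'$. The element
\[
P_S=\prod_{b\in S}g(x_b)\in C
\]
has degree $rs$ and vanishes on all components outside $Y_S$.

Let $\eps_i\in\widetilde R$ be equal to $1$ on the components where $i$ is light and to $0$ on the others. Put
\[
\nabla_i=e^{-q}T_ie^q=T_i+\eps_i.
\]

\begin{theorem}\label{structure}
There is an isomorphism $\Ind M\to\F$ of $A[x]\rtimes S_n$-modules under which $T_i$ corresponds to $\nabla_i$. It sends a homogeneous $G\in M$ to an element with leading term $P_SG$. For $m=2$ it identifies $\Ind(\Delta_SM)$ with $\F^-$.
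\end{theorem}

\begin{proof}
\emph{Step 1: leading terms.} Since $D$ lowers the degree, the leading term of an element of $\F$ lies in $\ker\rho$. We claim that $\ker\rho$ is the direct sum of the translates of $P_SM$. Clearly $\rho P_S=0$. Conversely, the restriction of any $F\in C$ to $Y_S$ lies in $M$, by Proposition \ref{equal}. If $\rho F=0$, this restriction vanishes whenever $x_b$, $b\in S$, is a root of $g$. Division by the monic polynomials $g(x_b)$ then shows that it lies in $P_SM$. The same argument works over $\QQ$ and over $\kk$. In particular, over any of these rings a nonzero solution of $DF=\rho F$ has degree at least $rs$.

\emph{Step 2: the $\nabla_i$ preserve $\F_\QQ$ and $\F^-_\QQ$.} We may work over $\CC$. Let $F\in\F_\CC$. The function $\nabla_iF$ is regular outside the walls. Let $\zeta$ be as in Lemma \ref{local}. The orbit $S_n\zeta$ maps injectively to $\CC^n$, since $S_n$ fixes $g$ and $h$. By the lemma, $Fe^q$ is the pullback of a formal function along the image of this orbit. Dunkl operators preserve such formal functions, so $(\nabla_iF)e^q$ is also a pullback.

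Hence $\nabla_iF$ is regular on $\Spec C_\CC$ in codimension one, and it lies in $C_\CC$ because this ring is CM. It satisfies $D\nabla_iF=\rho\nabla_iF$ by Lemma \ref{local} and because $\bar C_\CC$ is reduced. For $m=2$, the walls $z_b=z_{b'}$ are the components of $X_{(2^{r+1},1^{s-2})}$, whose ideal is stable under the $T_i$. So $\F^-_\QQ$ is preserved too.

\emph{Step 3: the generalized eigenspace.} On leading terms $\nabla_i$ acts as $\eps_i$. By Step 1 and Theorem \ref{BE}, we have $\F_\QQ=\Ind\F_S$, where $\F_S$ is the generalized eigenspace for $\eps^S$. Moreover,
\[
\gr\F_S=\gr\F_\QQ\cap P_SM_\QQ=P_SM'
\]
for some graded subspace $M'\subset M_\QQ$. We claim that the action of $H'$ on $\gr\F_S$ is the usual action on $M'$.

For $x_i'$ this follows from \eqref{ind}. Let $F\in\F_S$ have leading term $P_SG$, of degree $d$. Then $(\nabla_i-\eps^S_i)F$ lies in $\F_S$ and has degree less than $d$. Its part of degree $d-1$ is therefore supported on $Y_S$, where it equals
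\[
T_i'(P_SG)-\sum_{j\nsim i}\frac{P_SG}{x_i-x_j}.
\]
The element $P_S\in M$ is invariant under $S_N\times S_s$, so $T_i'$ obeys the Leibniz rule on products with it. Also $P_S^m=\prod_{b\in S,\,j\notin S}(x_b-x_j)$ on $Y_S$. Hence $T_i'P_S=P_S\sum_{j\nsim i}(x_i-x_j)^{-1}$, and the displayed expression is $P_ST_i'G$, as claimed.

\emph{Step 4: the isomorphism over $\QQ$.} Both $D$ and $\rho$ kill $P_S^2$. So $P_S^2\in\F$ and $P_S\in M'$. The operator $\sum_{i\notin S}T_i'$ acts on $P_S=\prod_{a,b}(z_b-y_a)$ as $m\sum_a\partial/\partial y_a$, and its $rs$-th power sends $P_S$ to a nonzero constant. Thus $M'=M_\QQ$.

Let $U\in\F_S$ have leading term $P_S$. By Step 1 it is unique, it is invariant under $S_N\times S_s$, and
\begin{equation}\label{eigen}
\nabla_iU=\eps_i^SU.
\end{equation}
So $1\mapsto U$ defines a filtered map of $H'$-modules $\QQ[x]\to\F_S$. Its associated graded map is surjective with kernel $I_\QQ$. By \eqref{euler} for $H'$, every submodule of $\QQ[x]$ is graded. Hence the map itself has kernel $I_\QQ$, and $\F_S\cong M_\QQ$.

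For $m=2$ it follows that $\F^-_\QQ=\Ind M^-$ for a graded submodule $M^-\subset M_\QQ$. Leading terms show that $M^-\subset\Delta_SM_\QQ$. Since $P_S^2\Delta_S\in\F^-$, we have $P_S\Delta_S\in M^-$, and the same differentiation gives $\Delta_S\in M^-$. So $M^-=\Delta_SM_\QQ$.

\emph{Step 5: integrality.} Suppose that $U\notin C$, and take the least $e>0$ with $p^eU\in C$. The reduction of $p^eU$ modulo $p$ is a nonzero solution of $DF=\rho F$ of degree less than $rs$. This contradicts Step 1, so $U\in C$.

The $A[x]$-module $\Ind M$ is generated by the translates of $1$, so its image lies in $\F$. The leading terms of the image fill out $\ker\rho$, so the image equals $\F$. Finally, $\F^-=\F\cap\F^-_\QQ=\Ind(\Delta_SM)$.
\end{proof}

\begin{corollary}\label{MCM}
The module $\F$ is a maximal CM module over $R$, and so is $\F^-$ for $m=2$.
\end{corollary}

\begin{proof}
Choose homogeneous $\theta_1,\dots,\theta_\ell\in A[x]$ such that $R$ is finite over $A[\theta]$. Each translate of $M$ is CM, hence free over $A[\theta]$. So $\gr\F$ and $\gr\F^-$ are free of finite rank over $A[\theta]$, and therefore so are $\F$ and $\F^-$.
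\end{proof}

\subsection{The value of $U$ at the origin}
The function $Ue^q$ is an analogue of the Baker--Akhiezer function of \cite{CV}. We evaluate it using a Selberg integral and Aomoto's method of integration by parts \cite{Ao}.

\begin{proposition}\label{value}
We have $\displaystyle U(0)=(-1)^{rs}\prod_{i=0}^{r-1}\prod_{j=1}^s(im+j)$.
\end{proposition}

\begin{proof}
Take a component with set of light indices $S'$, and put $k=|S\setminus S'|$. Let $U_k(t)$ be the value of $U$ at the point where all $y_a=0$ and all $z_b=t$. It depends only on $k$, where $0\le k\le\min(s,N)$. By \eqref{euler} and \eqref{eigen},
\[
mEU=\Bigl(\sum_{i\in S}x_i-\sum_bz_b\Bigr)U+\Theta U.
\]
At our points this reads
\begin{equation}\label{ode}
mtU_k'=-ktU_k+k^2(U_k-U_{k-1})+(s-k)(N-k)(U_k-U_{k+1}).
\end{equation}
Consider any nonzero polynomial solution of \eqref{ode}, of maximal degree $d$. The equations with $k>0$ show that only $U_0$ has degree $d$. The equation with $k=0$ then gives $d=rs$. So our solution is the only one with $U_0$ monic.

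We now construct this solution. For $a,\gamma\ge1$, let $\langle\ \rangle$ be the mean with respect to the probability measure on $\mathbb R_{>0}^s$ proportional to
\[
\prod_bw_b^{a-1}e^{-w_b}\prod_{b<b'}|w_b-w_{b'}|^{2\gamma}\,dw.
\]
For a polynomial $Q$ divisible by $w_1$, integration by parts gives
\begin{equation}\label{parts}
\langle Q\rangle=\Bigl\langle\partial_1Q+(a-1)\frac Q{w_1}+\gamma\sum_{b>1}\frac{Q-s_{1b}Q}{w_1-w_b}\Bigr\rangle .
\end{equation}
By induction on the degree, the mean of any polynomial is a polynomial in $a$ and $\gamma$. Put
\[
Q_k=\prod_b(w_b+t)^{r-1}\prod_{b\le k}w_b\prod_{b>k}(w_b+t),\qquad V_k(t)=\langle Q_k\rangle .
\]
For $1\le k<b$, symmetry of the measure gives
\[
\Bigl\langle \frac{tQ_k}{w_1}\Bigr\rangle=V_{k-1}-V_k,\qquad
\Bigl\langle\frac{t^2Q_k}{w_1(w_b+t)}\Bigr\rangle=V_{k-1}-2V_k+V_{k+1};
\]
the first formula also holds for $k=s$. So for $k\ge1$, \eqref{parts} applied to $tQ_k$ says
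\[
(r-1)\Bigl\langle\frac{tQ_k}{w_1+t}\Bigr\rangle=tV_k+a(V_k-V_{k-1})+\gamma(s-k)(2V_k-V_{k-1}-V_{k+1}).
\]
Now $tV_k'$ is $k$ times this expression, plus $r(s-k)(V_k-V_{k+1})$. Hence
\[
tV_k'=ktV_k+k\bigl(a+\gamma(s-k)\bigr)(V_k-V_{k-1})+(s-k)(r+\gamma k)(V_k-V_{k+1}).
\]
Also $V_0$ is monic of degree $rs$, and Selberg's formula in its Laguerre form gives $V_0(0)=\prod_{j=0}^{s-1}(a+j\gamma)_r$. Here $(a)_r=a(a+1)\cdots(a+r-1)$.

These are polynomial identities in $a$ and $\gamma$, so we may set $a=cs$ and $\gamma=-c$. Then $(-m)^{rs}V_k(-t/m)$ solves \eqref{ode}, and so equals $U_k$. Thus $U(0)=(-m)^{rs}\prod_{j=1}^s(cj)_r$.
\end{proof}

\begin{corollary}\label{divide}
Suppose that $p$ is good for $\lambda$ and that $p\nmid im+j$ for all $0\le i<r$, $1\le j\le s$.
\begin{enumerate}[\rm (i)]
\item If $s<m$, then $\F_\m=R_\m U$.
\item If $m=2$ and $s\ge2$, then $\F^-_\m=L_\m U$, where $L=\ker(R\to R_{(2^{r+1},1^{s-2})})$.
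\end{enumerate}
The same holds with $U$ replaced by any element of $\F$ whose value at the origin is a unit.
\end{corollary}

\begin{proof}
By Proposition \ref{value}, $U$ is a unit of the local ring $C_\m$. For $F\in\F$ we have $D(F/U)=0$. If $s<m$, the map $\Spec C_\CC\to X_\lambda$ is injective, since $f=g^mh$ determines $g$. So $F/U\in R_\m$ by Lemmas \ref{local} and \ref{S2}. This proves (i).

If $m=2$, this map is still injective over general points of the walls $y_a=y_{a'}$ and $y_a=z_b$. Transversally to a wall $z_b=z_{b'}$, the variety $X_\lambda$ is a union of $r+1$ coordinate axes. So a function on the components that vanishes on this wall is regular along it. Hence $F/U\in L_\m$ for $F\in\F^-$. The inclusion $LU\subset\F^-$ is clear. In both parts we used only that $U\in\F$ is a unit of $C_\m$.
\end{proof}

\section{\texorpdfstring{The case $\lambda=(m^r,1^s)$, $s<m$}{The case s<m}}\label{sec:mrs}

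\begin{theorem}\label{mrs}
Let $\lambda=(m^r,1^s)$ with $1\le s<m$. Then $p$ is good if and only if $p\nmid im+j$ for all $|i|<r$, $1\le j\le s$, and $p\nmid m$ when $r\ge2$.
\end{theorem}

The proof occupies the rest of this section. The last condition is necessary by Lemma \ref{remove} and Proposition \ref{two}. So we assume it from now on, and \S\ref{sec:twisted} applies.

\subsection{The fiber of $\F$ at the origin}
The module $\Ind A[x]$ is free over $A[x]$ on the translates of $1$. Its quotient by $(x_1,\dots,x_n)$ is therefore the permutation module $V$ with a basis $v_{S'}$ indexed by the $s$-element subsets $S'$. Let
\[
\Lambda\colon\Ind A[x]\to V
\]
be the projection, and put $v=v_S=\Lambda(1)$. The submodule $\Ind I$ is generated over $A[x]$ by the translates of any homogeneous generators of $I$, as one sees by passing to $\gr$. So the fiber $\F/(x)\F$ is the quotient of $V$ by the $S_n$-submodule generated by the images of these generators under $\Lambda$.

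For $i\notin S$ put $\Omega_i=\sum_{b\in S}s_{ib}$ and $w_i=\Omega_iv-sv$. One checks directly that
\begin{equation}\label{rules}
\Omega_iv=sv+w_i,\qquad\Omega_iw_i=-w_i,\qquad\sum_{i\notin S}w_i=-\Theta v .
\end{equation}
If $G\in A[x_1,\dots,x_N]$, then $T_b'G=0$ for $b\in S$, and \eqref{ind} gives
\begin{equation}\label{shift}
\Lambda(x_i'G)=\Omega_i\,\Lambda\bigl((1-T_i')^{-1}G\bigr).
\end{equation}
For $r=1$ the ideal $I$ is generated by the differences $x_i-x_{i'}$ with $i,i'\notin S$. By \eqref{shift}, their images are $w_i-w_{i'}$.

For $r\ge2$ we use the generators from Proposition \ref{equal}. Put $\sigma=cs$ and $\vartheta=c^2\Theta$, and define central elements of the group algebra by
\[
\pi_k=\prod_{i=1}^k(\vartheta-\vartheta_i),\qquad
\widetilde\pi_k=\prod_{i=0}^{k-1}(\vartheta-\vartheta_i),\qquad\text{where }\ \vartheta_i=i(r+\sigma+c-i).
\]

\begin{proposition}\label{fiber}
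For $p\nmid m$ we have
\begin{align}
\Lambda(\psi_{r,i})&=m^r\,\frac{\widetilde\pi_r}{r!}\,v+m^{r-1}\frac{\pi_{r-1}}{(r-1)!}\,w_i,\label{rel1}\\
\Lambda(\phi_d)&=m^d\sum_{k=r+1}^d\frac{(\sigma)_{d-k}}{(d-k)!}\,(k-r)_{d-k}\,\frac{\widetilde\pi_k}{k!}\,v\qquad(d>r).\label{rel2}
\end{align}
\end{proposition}

\begin{proof}
We may work over $\QQ$. The generating functions \eqref{psi} give
\[
T_i'\psi_{d,i}=m(d-r)\psi_{d-1,i},\qquad
\psi_{d,i}=x_i\psi_{d-1,i}+\phi_d,\qquad
d\phi_d=-c\sum_{j\le N}x_j\psi_{d-1,j}.
\]
Put $b_{d,i}=\Lambda((1-T_i')^{-1}\psi_{d,i})$. By \eqref{shift},
\begin{equation}\label{brec}
\Lambda(\phi_d)=-\frac cd\sum_{j\le N}\Omega_jb_{d-1,j},\qquad
b_{d,i}=\bigl(m(d-r)+\Omega_i\bigr)b_{d-1,i}+\Lambda(\phi_d).
\end{equation}
Using \eqref{rules}, we obtain
\[
b_{d,i}=\frac{m^d}{d!}\bigl(\alpha_dv+(\alpha_d-\gamma_d)w_i\bigr),\qquad
\Lambda(\phi_d)=\frac{m^d}{d!}(\vartheta\gamma_{d-1}-r\sigma\alpha_{d-1})v,
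\]
where $\alpha_d,\gamma_d\in\QQ[\vartheta]$ are defined by $\alpha_0=\gamma_0=1$ and
\begin{align*}
\alpha_d&=(d-r)(d+\sigma)\alpha_{d-1}+\vartheta\gamma_{d-1},\\
\gamma_d&=(d-r)\sigma\alpha_{d-1}+\bigl(\vartheta+d(d-r-c)\bigr)\gamma_{d-1}.
\end{align*}
The solution of this recursion is
\[
\alpha_d=\sum_{k=0}^d\binom dk(\sigma+1)_{d-k}(k+1-r)_{d-k}\,\widetilde\pi_k,\qquad
\gamma_d=\sum_{k=0}^d\binom dk(\sigma)_{d-k}(k+2-r)_{d-k}\,\pi_k .
\]
To verify this, use $\vartheta\pi_{k-1}=\widetilde\pi_k=\pi_k+\vartheta_k\pi_{k-1}$ and compare coefficients. The case $k=d$ is clear, so let $e=d-k\ge1$. After common factors are removed, the coefficient of $\widetilde\pi_k$ in the first recursion gives the identity
\[
(\sigma+e)\binom dk=(d+\sigma)\binom{d-1}k+\sigma\binom{d-1}{k-1}.
\]
The coefficient of $\pi_k$ on the right side of the second recursion is $(\sigma)_{e-1}(k+2-r)_{e-1}$ times
\[
(\sigma+e-1)(k+1-r)\binom dk+\vartheta_{k+1}\binom d{k+1}+d(d-r-c)\binom{d-1}k .
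\]
The last two terms add up to $e(\sigma+e-1)\binom dk$. So the sum is $(\sigma+e-1)(d+1-r)\binom dk$, as required.

For $d=r-1$, every term of $\gamma_d$ but the last contains a zero factor. Thus $\gamma_{r-1}=\pi_{r-1}$, and the recursion gives $\alpha_r=\widetilde\pi_r$ and $\alpha_r-\gamma_r=rc\,\pi_{r-1}$. Since $T_i'\psi_{r,i}=0$, we have $\Lambda(\psi_{r,i})=b_{r,i}$, which proves \eqref{rel1}.

The closed formulas also give
\[
\vartheta\gamma_{d-1}-r\sigma\alpha_{d-1}=\sum_{k=0}^d\binom dk(\sigma)_{d-k}(k-r)_{d-k}\,\widetilde\pi_k.
\]
For $d>r$ the terms with $k\le r$ vanish, which proves \eqref{rel2}.
\end{proof}

The representation $V_\QQ$ is the sum of the irreducible representations $(n-j,j)$, $0\le j\le s$. On the $j$-th summand $\Theta=j(n+1-j)$, so
\begin{equation}\label{factor}
\vartheta-\vartheta_i=(cj-i)\bigl(c(n+1-j)-i\bigr)=c^2\,(j-im)\,\bigl((r-i)m+s+1-j\bigr).
\end{equation}
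As $i$ runs from $1$ to $r-1$ and $j$ from $1$ to $s$, the last two factors run over the numbers in Theorem \ref{mrs} with $i\ne0$. The numbers with $i=0$ come from the following variant of a standard fact on inclusion matrices \cite{W}. Let $V_0\subset V$ consist of the vectors whose coordinates sum to zero.

\begin{lemma}\label{incl}
If $p\nmid s!$ and $n\ge2s+1$, then the translates of the vectors $w_i-w_{i'}$ span $V_0$.
\end{lemma}

\begin{proof}
It suffices to work over $\kk$. For a function $\xi$ on $s$-element sets and a set $T$ of size $s+1$, put $\widehat\xi(T)=\sum_{S'\subset T}\xi(S')$. The value of $\xi$ on $w_i-w_{i'}$ is $\widehat\xi(S\cup i)-\widehat\xi(S\cup i')$. So we must show that if $\widehat\xi$ is constant, then $\xi$ is constant.

This is clear for $s=0$. For $s>0$ fix $a\ne b$, and put $\eta(J)=\xi(J\cup a)-\xi(J\cup b)$ for subsets $J$ of size $s-1$ of the other $n-2$ indices. Then $\widehat\eta=0$. By induction $\eta$ is constant, so $s\eta=0$ and $\eta=0$. Thus $\xi$ is invariant under all transpositions.
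\end{proof}

\subsection{Sufficiency}
Suppose that $p$ divides none of the numbers $im+j$ in Theorem \ref{mrs}. By \eqref{rel1} and Lemma \ref{incl}, the submodule $\pi_{r-1}V_0$ maps to zero in $\F/(x)\F$. This also holds for $r=1$, with $\pi_0=1$. By \eqref{factor}, the eigenvalues of $\pi_{r-1}$ on $V_0$ are units, so $\pi_{r-1}V_0=V_0$.

Hence $\F_\m$ is cyclic. It is a faithful $R_\m$-module, because it contains the translates of $P_S^2$. So $R_\m\cong\F_\m$, and this is CM by Corollary \ref{MCM}.

\subsection{Necessity for $i\ge0$}\label{plus}
Suppose that $p>0$ is good and that $p\mid im+j$, where $0\le i<r$ and $1\le j\le s$. We use Lemma \ref{remove} to remove parts. If $p\mid j$, we may assume that $r=1$ and $s=p$. Otherwise $p\nmid i$, and we may assume that $r=i+1$ and $s=j$.

Put $\eta=y_1+\dots+y_r\in C$, so that $D\eta=1$. Over $\kk$ we have $D(\eta^p)=0$, and $\Spec C_\kk\to\kk^n$ is injective. So $\eta^p\in R_\kk$ by Lemmas \ref{local} and \ref{S2}. That is,
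\begin{equation}\label{frob}
\eta^p=G(x)+pF
\end{equation}
for a homogeneous polynomial $G$ and some $F\in C$.

If $r=1$, then in the coordinates $y$ and $u_i=x_i-y$ the components are the subspaces spanned by the $y$-axis and any $p$ of the $u$-axes. A polynomial of degree $p$ that vanishes on all of them is zero. But $y^p-G(x)$ is a nonzero polynomial over $\kk$, a contradiction.

Let $r\ge2$, so that $p\mid n-m$ and $p\nmid r-1$. There is a homomorphism
\[
\tau\colon\bar C\to\kk[u]/(u^p),\qquad x_i\mapsto0,\quad u\mapsto u,\quad\bar g\mapsto t(t-u)^{r-2},\quad\bar h\mapsto(t-u)^{s-1}.
\]
Indeed, $\tau\bar G_k$ is visibly divisible by $t^k$ for $k\le m$, and for $k>m$ it equals $t^m(t-u)^{n-m}=t^n$. Using $s\equiv-(r-1)m$, one checks on $x$, $g$ and $h$ that
\[
\frac d{du}\circ\tau\rho=(r-1)\,\tau D .
\]
Apply $D$ to \eqref{frob} and divide by $p$, which is possible since $\bar C$ is torsion-free. We get $(\rho\eta)^{p-1}=DF$. Since $\tau\rho\eta=(r-1)u$, it follows that $u^{p-1}$ is a derivative in $\kk[u]/(u^p)$. This is false.

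\subsection{Necessity for $i<0$}
Suppose that $p>0$ is good and that $p\mid j-im$, where $1\le i<r$ and $1\le j\le s$. By \S\ref{plus} and Corollary \ref{divide}(i), the module $\F_\m$ is cyclic.

Let $V'$ be the image of $V$ in the summand $(n-j,j)$ of $V_\QQ$. By \eqref{factor}, on $V'$ we have
\[
\frac{\widetilde\pi_k}{k!}=\binom{c(n+1-j)}k\prod_{l=0}^{k-1}(cj-l),\qquad
\frac{\pi_{r-1}}{(r-1)!}=\binom{c(n+1-j)-1}{r-1}\prod_{l=1}^{r-1}(cj-l).
\]
The binomial coefficients lie in $A$, as do the numbers $(\sigma)_e/e!$. For $k\ge r$, both products contain the factor $cj-i\in pA$. So all the relations \eqref{rel1} and \eqref{rel2} map into $pV'$. Hence $\F/\m\F$ surjects onto $V'/pV'$, which has dimension at least $2$. This contradiction proves Theorem \ref{mrs}. \qed

\section{\texorpdfstring{The case $\lambda=(2^r,1^s)$}{The case m=2}}

\begin{theorem}\label{m2}
Let $\lambda=(2^r,1^s)$ with $r,s\ge1$. Then $p$ is good if and only if $r=1$ or $p\nmid(n-2)!$.
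\end{theorem}

Fix $n$, and write $R_j=R_{(2^j,1^{n-2j})}$ and $L_j=\ker(R_j\to R_{j+1})$. The ring $R_1$ is defined by the Vandermonde determinant, so it is always CM. From now on let $r\ge2$.

\subsection{Sufficiency}\label{suff2}
Let $p\nmid(n-2)!$, so that in particular $p\ne2$. Suppose that $R_j$ is CM, where $1\le j<r$. For the partition $(2^j,1^{n-2j})$, the numbers in the hypothesis of Corollary \ref{divide} lie between $1$ and $n-2$. So $(L_j)_\m\cong\F^-_\m$, which is a maximal CM module by Corollary \ref{MCM}. Since $\dim R_{j+1}=\dim R_j-1$, the ring $R_{j+1}=R_j/L_j$ is CM. By induction, $R_r$ is CM.

\subsection{Necessity}
Let $\h=A^n/A(1,\dots,1)$. We first bound the degrees of the equations of $X_\lambda$. The bound also follows from Dunkl's classification of singular polynomials \cite{D2}.

\begin{lemma}\label{degree}
A nonzero homogeneous polynomial that vanishes on $X_\lambda$ has degree at least $n(s+1)/2$.
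\end{lemma}

\begin{proof}
We take $A=\QQ$. Let $d$ be the least degree of an equation, and let $\tau$ be an irreducible representation of $S_n$ among the equations of degree $d$. The Dunkl operators kill $\tau$, so $\Theta=2d$ on $\tau$ by \eqref{euler}.

Take the largest $j<r$ for which $\tau$ has nonzero image in $R_j$. This image lies in $L_j$, and it survives in $L_j/(x)L_j$ by the minimality of $d$. If $j=0$, then $\tau=\bigwedge^{n-1}\h$.

Let $j\ge1$. By \S\ref{suff2} we may apply Corollary \ref{divide}(ii), and we do so with the sum of the translates of $U$. This identifies $L_j/(x)L_j$ with $\F^-/(x)\F^-$ as a representation of $S_n$. By Theorem \ref{structure}, the latter is a quotient of
\[
\Ind_{S_{2j}\times S_{n-2j}}^{S_n}(\mathrm{triv}\boxtimes\mathrm{sgn})=\textstyle\bigwedge^{n-2j}\h\oplus\bigwedge^{n-2j-1}\h .
\]
In all cases $\tau=\bigwedge^k\h$ with $k\ge s+1$. On this representation $\Theta=nk$.
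\end{proof}

Now let $0<p\le n-2$. By Lemma \ref{remove} we may remove parts equal to $1$. If $p\le2r-1$, then $p$ is bad for $(2^r,1)$ by Theorem \ref{mrs}. Otherwise we may assume that $n=p+2$. Then $n$ and $s$ are odd.

Define $\psi_{d,i}$ by \eqref{psi}, with $c=1/2$ and with all $n$ variables. Let $\psi_d\in A[x]\otimes\h$ be the class of $(\psi_{d,1},\dots,\psi_{d,n})$, and put
\[
\omega=\sum_{e=1}^{(n-1)/2}\frac{\psi_e\wedge\psi_{n-e}}{n-2e}\ \in\ \QQ[x]\otimes\textstyle\bigwedge^2\h .
\]
This is a version of the intersection form of the hyperelliptic curve $w^2=f(t)$. Pfaffians of such forms are used in \cite{CMS} to cut out Severi strata.

\begin{lemma}\label{rank}
At every point of $X_\lambda$, the form $\omega$ has rank at most $s-1$.
\end{lemma}

\begin{proof}
For $\xi\in\CC^n$ with $\sum\xi_i=0$, consider the formal differential at infinity
\[
\eta_\xi=\sqrt f\,\sum_i\frac{\xi_i\,dt}{t-x_i}=\sum_{d\ge1}\xi(\psi_d)\,t^{n/2-1-d}\,dt.
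\]
The coefficient of $t^{-1}dt$ in $\eta_\xi\int\eta_{\xi'}$ is $-2\,\omega(\xi,\xi')$. At a point of $X_\lambda$ we have $f=g^2h$, and each $t-x_i$ divides $gh$. So $\eta_\xi\in\CC[t]\,dt/\sqrt h$. On this space, the forms $d(Q\sqrt h)$ with $Q\in\CC[t]$ lie in the kernel of the same pairing. Comparing degrees shows that they form a subspace of codimension $s-1$.
\end{proof}

Put $k=(s+1)/2$ and $\Xi=p\,\omega^k/k!$. The denominators in $\omega$ are $p,p-2,\dots,1$, and only the term $e=1$ has a denominator divisible by $p$. So $\Xi$ has coefficients in $A[x]$, and its reduction $\bar\Xi$ modulo $p$ is divisible by $\psi_1$. By Lemma \ref{rank}, the coefficients of $\Xi$ vanish on $X_\lambda$. They have degree $n(s+1)/2$.

We have $\bar\Xi\ne0$. To see this, let the $x_i$ be the $n$-th roots of unity in $\kk$. At this point $\psi_d=(x_1^d,\dots,x_n^d)$ for $1\le d<n$, and these vectors form a basis of $\h_\kk$.

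Let $J\subset\kk[x]$ be the ideal of $R_\kk$. By flatness and Lemma \ref{degree}, it has no nonzero elements of degree less than $n(s+1)/2$. Since $\psi_1$ is the class of $(x_1,\dots,x_n)$, the complex
\[
\bigl(J\otimes\textstyle\bigwedge^\bullet\h,\ \psi_1\wedge\bigr)
\]
is the Koszul complex of $J$ for the ideal $\mathfrak n=(x_i-x_j)$. In it, $\bar\Xi$ is a nonzero cocycle in position $s+1$, and it is not a coboundary for degree reasons. So the $\mathfrak n$-depth of $J$ is at most $s+1$.

If $R_\kk$ were CM, it would have $\mathfrak n$-depth $r+s-1$. Then $J$ would have $\mathfrak n$-depth at least $r+s\ge s+2$. This contradiction proves Theorem \ref{m2}. \qed

\section{Conclusion of the proof, and the reduced arrangement}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{list}, only the four listed shapes can have a good characteristic. Case 1 with $s=0$ follows from Propositions \ref{equal} and \ref{two} and Lemma \ref{remove}. Case 1 with $s\ge1$ is Theorem \ref{mrs}. Cases 2, 3 and 4 are Theorem \ref{m2}, Proposition \ref{42} and Proposition \ref{two}.
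\end{proof}

Finally, we compare $\mathcal X_\lambda\otimes\kk$ with the reduced union of subspaces in $\kk^n$.

\begin{proposition}\label{reduced}
Suppose that $p$ is good for $(\lambda_a,\lambda_b)$ for all $a<b$. Then $(\mathcal X_\lambda\otimes\kk)_{\rm red}$ is CM if and only if $p$ is good for $\lambda$.
\end{proposition}

\begin{proof}
We may assume that $p>0$. If $p$ is good, then $R_\kk$ is reduced and there is nothing to prove. Conversely, suppose that $(R/pR)_{\rm red}$ is CM.

Near a general point of a wall in characteristic $p$, the scheme $\Spec R$ is the product of an affine space and a union of relative curves. These curves are copies of one $\mathcal X_{(\lambda_a,\lambda_b)}$ modulo translations, and they lie in complementary coordinate subspaces. So our assumption implies that $R/pR$ is reduced in codimension one.

Let $R'\subset\widetilde R$ be the $S_2$-ification of $R$. It agrees with $R$ at the primes of height at most $2$ that contain $p$. The ring $R'/pR'$ is generically reduced and has no embedded primes, so it is reduced. It contains $(R/pR)_{\rm red}$ and agrees with it in codimension one. Since the latter ring is CM, the two are equal. Nakayama's lemma now gives $R'=R$. So $R/pR$ is reduced, and hence CM.
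\end{proof}

The assumption cannot be dropped. For instance, the reduced arrangement with two parts is CM in every characteristic.

\begin{thebibliography}{BCES}

\bibitem[AH]{AH} H. Abe, T. Horiguchi, \emph{The torus equivariant cohomology rings of Springer varieties}, arXiv:1404.1217.

\bibitem[Ao]{Ao} K. Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. \textbf{14} (2009), 397--425; arXiv:0803.3639.

\bibitem[BEF]{BEF} A. Braverman, P. Etingof, M. Finkelberg, \emph{Cyclotomic double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[BCES]{BCES} A. Brookner, D. Corwin, P. Etingof, S. V Sam, \emph{On Cohen--Macaulayness of $S_n$-invariant subspace arrangements}, arXiv:1410.5096.

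\bibitem[CMS]{CMS} P. Cadman, D. Mond, D. van Straten, \emph{Logarithmic vector fields and the Severi strata in the discriminant}, in: Singularities in Geometry, Topology, Foliations and Dynamics, Birkh\"auser, 2017.

\bibitem[CV]{CV} O. Chalykh, A. Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. \textbf{126} (1990), 597--611.

\bibitem[DS]{DS} S. Devadas, S. V Sam, \emph{Representations of rational Cherednik algebras of $G(m,r,n)$ in positive characteristic}, arXiv:1304.0856.

\bibitem[D1]{D} C. Dunkl, \emph{Intertwining operators and polynomials associated with the symmetric group}, Monatsh. Math. \textbf{126} (1998), 181--209.

\bibitem[D2]{D2} C. Dunkl, \emph{Singular polynomials and modules for the symmetric groups}, Int. Math. Res. Not. (2005), 2409--2436.

\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. \textbf{277} (2015), 124--180.

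\bibitem[ER]{ER} P. Etingof, E. Rains, \emph{On Cohen--Macaulayness of algebras generated by generalized power sums}, with an appendix by M. Feigin, Comm. Math. Phys. \textbf{347} (2016); arXiv:1507.07485.

\bibitem[F]{F} M. Feigin, \emph{Generalized Calogero--Moser systems from rational Cherednik algebras}, Selecta Math. \textbf{18} (2012), 253--281.

\bibitem[GP]{GP} A. Garsia, C. Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{On the spectrum of the equivariant cohomology ring}, Canad. J. Math. \textbf{62} (2010), 262--283.

\bibitem[MW]{MW} C. McDaniel, J. Watanabe, \emph{Principal radical systems, Lefschetz properties, and perfection of Specht ideals of two-rowed partitions}, arXiv:2103.00759.

\bibitem[SV]{SV} A. Sergeev, A. Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, arXiv:math-ph/0303025.

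\bibitem[T]{T} T. Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. \textbf{34} (1982), 575--585.

\bibitem[W]{W} R. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. \textbf{11} (1990), 609--615.

\bibitem[Y]{Y} K. Yanagawa, \emph{When is a Specht ideal Cohen--Macaulay?}, arXiv:1902.06577.

\end{thebibliography}

\end{document}
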